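\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\Hh}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Replication descent by inverting residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F03, 11F22}

\begin{abstract}
Culf and Sebbar proved that if a replicable function is invariant under
$\Gamma_0(N)$, then its $n$th replicate is invariant under
$\Gamma_0(N/(N,n))$. We give a short, self-contained proof. We evaluate the
replication identity at two points and match the terms by $u\mapsto -u^{-1}$.
All terms cancel except one pair, and the equality of that pair is the
required transformation law. No generation theorem for congruence subgroups
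is needed, and no matrices are multiplied or conjugated.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hh$ be the upper half-plane, let $q=e^{2\pi i\tau}$, and let
$f=q^{-1}+O(q)$ be a Laurent series with complex coefficients that converges
for $0<|q|<1$. Its $n$th Faber polynomial $\Phi_n$ is defined by
$\Phi_n(f)=q^{-n}+O(q)$. We call $f$ a \emph{replicable function} if there are
formal Laurent series $f^{(a)}=q^{-1}+O(q)$, its \emph{replicates}, such that
$f^{(1)}=f$ and
\begin{equation}\label{eq:rep}
\Phi_n(f(\tau))=\sum_{ad=n}\ \sum_{b=0}^{d-1}
f^{(a)}\Bigl(\frac{a\tau+b}{d}\Bigr)\qquad(n\ge1).
\end{equation}
The following is the main theorem of Culf and Sebbar
\cite[Theorems 1.1 and 4.1]{CS}.

\begin{thm}\label{thm:main}
If a replicable function $f$ is invariant under $\Gamma_0(N)$, then for every
$n\ge1$ the replicate $f^{(n)}$ is invariant under $\Gamma_0(N/(N,n))$.
\end{thm}

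\subsection*{Previous work}
For the functions of monstrous moonshine, this level formula reflects the
power maps of the Monster \cite{CN}. Norton treated indices prime to $N$ in
the Hauptmodul setting; see the accounts in \cite{CuN,CS}. Carnahan
\cite[Section~5]{Ca} obtained the formula for completely replicable functions
with integer coefficients, using the enumeration in \cite{ACMS} and
Ferenbaugh's determination of the fixing groups.

The proof in \cite{CS} is the only general one we know of. It is an induction
on $n$ with three ingredients. Put $L=\operatorname{lcm}(N,n)$.
\begin{enumerate}
\item[(A)] Each inner sum in \eqref{eq:rep} with $a<n$ is
$\Gamma_0(L)$-invariant. To show this, one solves a congruence to define a
permutation of the $b$'s, computes a product of three matrices, and checks
its integrality and its level.
\item[(B)] Conjugating $\Gamma_0(L)$ by $\tau\mapsto n\tau$ then shows that
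$f^{(n)}$ is invariant under $\Gamma_0(L/n)\cap\Gamma^0(n)$.
\item[(C)] A generation lemma shows that this subgroup and
$\tau\mapsto\tau+1$ generate $\Gamma_0(L/n)$. Culf and Sebbar describe this
lemma as the main input of their proof.
\end{enumerate}
These steps can be phrased as level-change rules for the operators $U$ and
$V$, in the style of Atkin and Lehner \cite{AL}. That moves the same work into
the proofs of the rules; compare \cite[Lemma~2.4]{DS}.

\subsection*{What is new}
Our contribution is a simpler proof of Theorem~\ref{thm:main}, with the same
hypotheses and conclusion. From \cite{CS} we keep the induction on $n$ and the
idea of isolating the term $a=n$. We replace (A), (B) and (C) by one
substitution in \eqref{eq:rep}. After this substitution, the permutation
needed in (A) is simply $u\mapsto-u^{-1}$, and the surviving term gives the
transformation law for an \emph{arbitrary} element of $\Gamma_0(N/(N,n))$ with
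positive lower-left entry. No intermediate subgroup appears. In place of (B)
and (C) we need only the fact that a unit modulo $c$ lifts to a unit modulo
$nc$.

The coordinates we use are classical. They are the ones in which modular
transformations are written in the circle method of Hardy, Ramanujan and
Rademacher; see \cite{Ra} or \cite[formula~(1)]{Is}. Pairing residues with
their negative inverses is also familiar from Hecke sums of prime index, as in
\cite[Lemma~2.7]{DS}.

Section~\ref{sec:proof} contains the whole proof and relies on no cited
result. Section~\ref{sec:more} deduces $J$-finality and shows that the same
argument passes Atkin--Lehner symmetries to the replicates, which \cite{CS}
does not treat.

\section{The proof}\label{sec:proof}

We first recall why the replicates are functions, as observed in \cite{Ca,CS}.
If $f^{(a)}=\sum_r s_rq^r$, the inner sum in \eqref{eq:rep} is
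$d\sum_r s_{dr}q^{ar}$, which converges for $0<|q|<1$ if $f^{(a)}$ does. For
$a=n$ it is $f^{(n)}$ with $q^n$ in place of $q$. By induction on $n$, every
$f^{(n)}$ therefore converges for $0<|q|<1$. So the replicates are holomorphic
functions on $\Hh$ of period $1$, and \eqref{eq:rep} holds at every
$\tau\in\Hh$.

Throughout this section, $z$ ranges over $\Hh$ and $w=-1/z$.

\begin{lem}\label{lem:coord}
A function $g$ on $\Hh$ of period $1$ is $\Gamma_0(M)$-invariant if and only
if, for every positive multiple $c$ of $M$,
\begin{equation}\tag{$S_c$}
g\Bigl(\frac{x+z}{c}\Bigr)=g\Bigl(\frac{y+w}{c}\Bigr)
\quad\text{for all integers $x,y$ with } xy\equiv-1\pmod c.
\end{equation}
\end{lem}

\begin{proof}
Up to sign, the elements of $\Gamma_0(M)$ are the integer translations and the
matrices
\[
\gamma=\begin{pmatrix}y&-(xy+1)/c\\ c&-x\end{pmatrix},
\qquad c>0,\quad M\mid c,\quad xy\equiv-1\pmod c.
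\]
Since $\gamma\tau=\frac1c\bigl(y-\frac1{c\tau-x}\bigr)$, this matrix sends
$(x+z)/c$ to $(y+w)/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integer $N/(N,n)$ divides $c$ exactly when $N\mid nc$. By the lemma, we
must show that
\[
f^{(n)}\text{ satisfies }(S_c)\text{ whenever }N\mid nc.
\]
Let $n\ge1$, and assume this for all smaller indices and all $c$.

Suppose $N\mid nc$ and $xy\equiv-1\pmod c$. In $(S_c)$ only the classes of $x$
and $y$ modulo $c$ matter, so we may assume that
\[
xy\equiv-1\pmod{nc}.
\]
(Let $t$ be the product of the primes dividing $n$ but not $x$. Each prime
factor of $nc$ divides exactly one of $x$ and $ct$. Replace $x$ by $x+ct$, and
$y$ by the negative inverse of $x+ct$ modulo $nc$.)

If $\tau=(x+z)/(nc)$ and $ad=n$, then
\[
\frac{a\tau+b}{d}=\frac{(x+bcd)+z}{cd^2}.
\]
As $b$ runs from $0$ to $d-1$, the integer $x+bcd$ runs through the classes
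modulo $cd^2$ that reduce to $x$ modulo $cd$. So \eqref{eq:rep}, evaluated at
$(x+z)/(nc)$ and likewise at $(y+w)/(nc)$, reads
\begin{align}
\Phi_n\Bigl(f\Bigl(\frac{x+z}{nc}\Bigr)\Bigr)
&=\sum_{ad=n}\ \sum_{\substack{u\bmod cd^2\\ u\equiv x\ (\mathrm{mod}\ cd)}}
f^{(a)}\Bigl(\frac{u+z}{cd^2}\Bigr),\label{eq:x}\\
\Phi_n\Bigl(f\Bigl(\frac{y+w}{nc}\Bigr)\Bigr)
&=\sum_{ad=n}\ \sum_{\substack{v\bmod cd^2\\ v\equiv y\ (\mathrm{mod}\ cd)}}
f^{(a)}\Bigl(\frac{v+w}{cd^2}\Bigr).\label{eq:y}
\end{align}
The left sides are equal, because $N\mid nc$ and so $f$ satisfies $(S_{nc})$.

Fix $ad=n$ with $a<n$. We have $xy\equiv-1\pmod{cd}$, and $cd^2$ has the same
prime factors as $cd$. Hence all the $u$'s and $v$'s are units modulo $cd^2$,
and the involution $u\mapsto-u^{-1}$ of $(\Z/cd^2\Z)^\times$ matches the $u$'s
bijectively with the $v$'s. Since $N$ divides $a\cdot cd^2=ncd$, the induction
hypothesis says that $f^{(a)}$ satisfies $(S_{cd^2})$. That is, matched terms
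are equal.

Subtracting \eqref{eq:y} from \eqref{eq:x} therefore leaves only the terms
with $a=n$ and $d=1$:
\[
f^{(n)}\Bigl(\frac{x+z}{c}\Bigr)=f^{(n)}\Bigl(\frac{y+w}{c}\Bigr).\qedhere
\]
\end{proof}

\section{Complements}\label{sec:more}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\begin{example}
For $N=n=2$ and $c=x=y=1$, identity \eqref{eq:x} is
\[
\Phi_2\Bigl(f\Bigl(\frac{1+z}{2}\Bigr)\Bigr)
=f^{(2)}(z)+f\Bigl(\frac{1+z}{4}\Bigr)+f\Bigl(\frac{3+z}{4}\Bigr).
\]
Replacing $z$ by $-1/z$ fixes the left side, as $1\cdot1\equiv-1\pmod2$. It
swaps the last two terms, as $1\cdot3\equiv-1\pmod4$. Hence
$f^{(2)}(-1/z)=f^{(2)}(z)$.
\end{example}

Write $J=j-744=q^{-1}+O(q)$. As in \cite[Corollary~1.2]{CS}, the theorem gives
$J$-finality.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, $f^{(n)}=J$ whenever
$N\mid n$.
\end{cor}

\begin{proof}
The function $f^{(n)}-J$ is holomorphic on $\Hh$, invariant under $\SL_2(\Z)$,
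and $O(q)$. It thus defines a holomorphic function on the compact curve $X(1)$
that vanishes at the cusp, so it is zero.
\end{proof}

For $e>1$ with $e\mid M$ and $(e,M/e)=1$, let $W_e(M)$ be the Atkin--Lehner
coset of $\Gamma_0(M)$. It consists of the integer matrices of determinant $e$
whose diagonal entries are divisible by $e$ and whose lower-left entry is
divisible by $M$. The next statement is modelled on the rule for power maps in
\cite{CN}.

\begin{prop}
Let $f$ be a replicable function invariant under $\Gamma_0(N)$ and $W_e(N)$.
If $(n,e)=1$, then $f^{(n)}$ is invariant under $W_e(N/(N,n))$.
\end{prop}

\begin{proof}
Since $(N,n)$ divides $N/e$, the coset $W_e(N/(N,n))$ is defined. Up to sign,
the elements of $W_e(M)$ are the matrices
\[
\begin{pmatrix}ey&-(exy+1)/c\\ ec&-ex\end{pmatrix},
\qquad c>0,\quad M\mid ec,\quad exy\equiv-1\pmod c.
\]
Such a matrix sends $(x+z)/c$ to $(y+w)/c$, where now $w=-1/(ez)$. Let
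$(S'_c)$ be the condition $(S_c)$ with this $w$ and with the congruence
$exy\equiv-1\pmod c$. We show by induction on $n$ that $f^{(n)}$ satisfies
$(S'_c)$ whenever $(n,e)=1$ and $N\mid enc$.

Suppose $exy\equiv-1\pmod c$. Then $e$ is prime to $nc$, so as before we may
assume $exy\equiv-1\pmod{nc}$. Identities \eqref{eq:x} and \eqref{eq:y} hold
for all $z,w\in\Hh$, and their left sides agree because $f$ satisfies
$(S'_{nc})$. For $ad=n$ with $a<n$, the involution $u\mapsto-(eu)^{-1}$ of
$(\Z/cd^2\Z)^\times$ matches the $u$'s with the $v$'s. Matched terms are equal
by induction, since $(a,e)=1$ and $N\mid eacd^2$. The remaining terms give
$(S'_c)$ for $f^{(n)}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACMS}
D.~Alexander, C.~Cummins, J.~McKay and C.~Simons,
\emph{Completely replicable functions},
in: Groups, Combinatorics and Geometry (Durham, 1990),
London Math. Soc. Lecture Note Ser. 165, Cambridge Univ. Press, 1992, 87--98.

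\bibitem{AL}
A.~O.~L.~Atkin and J.~Lehner,
\emph{Hecke operators on $\Gamma_0(m)$},
Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{Ca}
S.~Carnahan,
\emph{Generalized moonshine I: Genus-zero functions},
Algebra Number Theory \textbf{4} (2010), no.~6, 649--679; arXiv:0812.3440.

\bibitem{CN}
J.~H.~Conway and S.~P.~Norton,
\emph{Monstrous moonshine},
Bull. London Math. Soc. \textbf{11} (1979), 308--339.

\bibitem{CS}
E.~Culf and A.~Sebbar,
\emph{Replication descent and $J$-finality of replicable functions},
arXiv:2609.08243 (2026).

\bibitem{CuN}
C.~J.~Cummins and S.~P.~Norton,
\emph{Rational Hauptmoduls are replicable},
Canad. J. Math. \textbf{47} (1995), 1201--1218.

\bibitem{DS}
J.~F.~R.~Duncan and H.~Swisher,
\emph{Modular functions and the monstrous exponents},
arXiv:2602.09135 (2026).

\bibitem{Is}
K.~Iseki,
\emph{A proof of a transformation formula in the theory of partitions},
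J. Math. Soc. Japan \textbf{4} (1952), no.~1.

\bibitem{Ra}
H.~Rademacher,
\emph{On the partition function $p(n)$},
Proc. London Math. Soc. (2) \textbf{43} (1937), 241--254.

\end{thebibliography}

\end{document}
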